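\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\lL}{\mathscr L}
\newcommand{\nN}{\mathscr N}
\newcommand{\diff}{\,\mathrm d}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[A Limit Law for Wealth]{Capital Income Risk in General Equilibrium:\\ A Limit Law for Wealth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves for the stationary equilibrium of the Bewley--Aiyagari economy with capital income risk in the limit of small idiosyncratic shocks. Earnings, returns and discount factors may be persistent and mutually dependent, and risk aversion is arbitrary. When shocks are small, the equilibrium exists and is unique. As they vanish, the wealth distribution converges at a linear rate to a nondegenerate law that we give in closed form. This law depends on the composition of risk but not on its size. With earnings risk alone it is the same for every earnings process, and its Gini coefficient is below one half. With return risk it has a Pareto tail. Stochastic volatility does not affect the tail exponent, and strong persistence in returns drives it to the reciprocal of the net capital share, so persistence can either raise or lower inequality.
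\end{abstract}

\maketitle

\section{Introduction}

In the models of \citet{aiyagari} and his successors, households save against uninsured shocks and the interest rate adjusts until their savings equal the capital stock. These models are the standard tool for studying wealth inequality. Their equilibrium wealth distribution is nonetheless known mainly through simulation.

Capital income risk is a leading explanation of the upper tail of that distribution. \citet{bbz} show that it generates a fat tail in an income fluctuation problem with {\sc iid} shocks. \citet{mst18, mst20} establish optimality and stability with persistent, mutually dependent shocks. \citet{mt21}, \citet{bt22} and \citet{gt23} describe the saving of the rich and the associated Pareto exponent. The formula for this exponent takes the interest rate as given. But the exponent is very sensitive to the gap between the interest rate and the rate of time preference, and in equilibrium that gap depends on the saving of all households, including those near the borrowing constraint. The following questions are therefore not settled by fixed-price results.
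\begin{itemize}
\item Does a stationary equilibrium with capital income risk exist, and is it unique?
\item What is the equilibrium distribution of wealth?
\item Do persistence and stochastic volatility in returns increase inequality?
\item What is the effect of correlation between returns and earnings?
\end{itemize}
Versions of the last two are posed by \citet{mst18}, who study the third numerically at fixed prices. We answer all four when shocks are small. We multiply all shocks by $\epsilon$, keep the borrowing constraint, and let prices clear markets.

First, we prove that for small $\epsilon$ there is exactly one stationary equilibrium. This holds for any coefficient of relative risk aversion $\gamma$, any smooth neoclassical technology, and any nondegenerate bounded shocks driven by a finite ergodic Markov chain.

Second, and most importantly, we find the equilibrium. Let $k$ be wealth, $w^*$ the deterministic steady state wage, and $r$ the rate of time preference. The distribution of $y = 1 + rk/w^*$ is within Wasserstein distance $O(\epsilon)$ of the density
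\begin{equation}\label{eq:law}
p_\kappa(y) \;\propto\; \frac{y^{\gamma+1}}{v(y)} \exp\left\{ -2 \int_1^y \frac{\kappa x + q(x)}{v(x)} \diff x \right\}, \qquad y \geq 1.
\end{equation}
Here $v$ is a quadratic and $q$ an affine function, both computed from second moments of the shocks. The constant $\kappa$ is fixed by requiring the mean to equal $1/(1-\alpha)$, where $\alpha$ is the net capital share. We also obtain the interest rate up to $O(\epsilon^3)$ and the limit of the tail exponent.

Third, we use \eqref{eq:law} for comparative statics. Scaling all shocks by a common factor leaves the law unchanged, because the interest rate absorbs the change. Arbitrarily small return risk thus produces a tail exponent of order one. In the original Aiyagari model the law does not depend on the earnings process at all. With unpredictable returns, stochastic volatility has no effect, earnings risk thins the tail (for $\gamma \geq 1$), and so does correlation between earnings and returns (for $\gamma \geq 2$). As returns become very persistent, the law converges to an exact Pareto distribution with exponent $1/\alpha$.

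These results are asymptotic. The admissible range of $\epsilon$ depends on the shock process, and we make no claim about accuracy in a given calibration. We do not treat unbounded shocks or aggregate transition paths.

Regarding related work, existence of equilibrium with a riskless return is proved by \citet{acikgoz} and extended to risk-sensitive preferences by \citet{msw}. Uniqueness is known for $\gamma \leq 1$ \citep{light, ahllm}, and \citet{walsh} proves that it can fail for $\gamma > 1$, so some restriction is needed. Equilibria with random returns or discount factors have been characterized when policies are linear \citep{angeletos, toda19, bt22}, which excludes the combination of earnings risk and a borrowing constraint. \citet{na} study the balance between saving and return risk in a quantitative equilibrium model. \citet{mrr} link tail inequality to the net capital share in a model where dynasties randomly lose their wealth. Perturbation methods for heterogeneous agent economies \citep{pr, mj} replace the borrowing constraint by a penalty. To our knowledge, neither the limit law \eqref{eq:law} nor the existence of such a limit has been established before.

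The proofs draw on several known ideas. The limit is analogous to heavy traffic in queues \citep{kingman}. We use the permanent income approximation \citep{hall, campbell}, the eigenfunction change of measure of \citet{hs}, perturbed test functions \citep{kushner}, Stein's method for stationary distributions \citep{bd}, and coupling at the borrowing constraint \citep{acikgoz, foss}. The main new difficulty is that the policy is endogenous and the linear approximation fails near the constraint. We show that the approximation error is bounded by the discounted multipliers on the constraint, and that these have mean $O(\epsilon^2)$.

Section \ref{s:setup} describes the economy. Sections \ref{s:opt} and \ref{s:stab} treat optimality and stability at given prices. Section \ref{s:ge} contains the main theorem and section \ref{s:app} its applications. Proofs are in the appendices.

\section{Set up}\label{s:setup}

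\subsection{Preliminaries}

The Wasserstein distance $W(X,p)$ between the law of a random variable $X$ and a density $p$ is the supremum of $|\EE g(X) - \int g p|$ over $1$-Lipschitz functions $g$. The \emph{tail exponent} of $X \geq 0$ is $\sup\{s \geq 0 : \EE X^s < \infty\}$. It equals $\zeta$ when $\PP\{X > x\}$ is of order $x^{-\zeta}$. We often use the fact that, if the ratio of two densities is increasing, then the first stochastically dominates the second.

The letter $C$ denotes positive constants that can change from line to line but do not depend on $\epsilon$, the date, the state or the realized shocks. The symbol $O(\cdot)$ is uniform in the same sense.

\subsection{The income fluctuation problem}

Each household in a unit continuum solves
\begin{equation*}
\max \; \EE \sum_{t \geq 0} \beta_1 \cdots \beta_t \, u(c_t)
\quad \text{s.t.} \quad
a_{t+1} = R_{t+1}(a_t - c_t) + Y_{t+1}, \quad 0 \leq c_t \leq a_t,
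\end{equation*}
where $u'(c) = c^{-\gamma}$ and $\gamma > 0$. We call $k_t := a_t - c_t$ \emph{wealth}. Given $\beta \in (0,1)$ and prices $R, w > 0$,
\begin{equation*}
R_t = R(1 + \epsilon \xi_t), \qquad Y_t = w(1 + \epsilon \eta_t), \qquad \beta_t = \beta(1 + \epsilon \theta_t).
\end{equation*}
The case $\theta \equiv 0$ is the problem of \citet{mst18}. Discount factor shocks are included as in \citet{ks} and \citet{mst20}.

\begin{assumption}\label{a:shocks}
The process $\{z_t\}$ is an irreducible aperiodic Markov chain on a finite set $\ZZ$, with transition matrix $P$ and stationary distribution $\pi$. The sequence $\{e_t\}$ is {\sc iid} and independent of $\{z_t\}$. The shocks $\xi_t, \eta_t, \theta_t$ are measurable functions of $(z_t, e_t)$ with values in $[-1,1]$, and have mean zero when $z_t \sim \pi$.
\end{assumption}

The state $(a,z)$ lies in $[w(1-\epsilon), \infty) \times \ZZ$. A policy $c(a,z)$ is \emph{optimal} if, from every state, its value is finite and no feasible adapted plan does better. By the usual one-period perturbation, an optimal policy is positive and satisfies
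\begin{equation}\label{eq:euler}
c_t^{-\gamma} \geq \EE_t \, \beta_{t+1} R_{t+1} c_{t+1}^{-\gamma}, \quad \text{with equality if } k_t > 0.
\end{equation}

\subsection{Production and equilibrium}

A household supplies $1 + \epsilon \eta_{t+1}$ units of labor and $(1 + \epsilon \xi_{t+1}) k_t$ units of capital to a competitive firm. Output per unit of labor, including undepreciated capital, is $f(K)$.

\begin{assumption}\label{a:tech}
The function $f \colon (0,\infty) \to (0,\infty)$ is $C^2$ with $f' > 0 > f''$, and $\beta f'(K^*) = 1$ for some $K^*$.
\end{assumption}

A \emph{stationary equilibrium} consists of $K > 0$, prices $R = f'(K)$ and $w = f(K) - K f'(K)$, an optimal policy, and a stationary distribution of the induced process $\{(a_t, z_t)\}$ under which
\begin{equation}\label{eq:clear}
\EE (1 + \epsilon \xi_{t+1}) k_t = K.
\end{equation}
Let $w^*$ be the wage at $K^*$, let $r := 1/\beta - 1$, and let
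\begin{equation*}
\alpha := \frac{r K^*}{r K^* + w^*} \in (0,1)
\end{equation*}
be the net capital share. When $\epsilon = 0$, a household facing $R = 1/\beta$ consumes $w^* + rk$ and keeps its wealth forever. Every wealth distribution with mean $K^*$ is then an equilibrium (cf.\ \citealp{chatterjee}).

\subsection{Further notation}

We write $\EE_z$ for expectation given $z_0 = z$. Moments of shocks without a subscript are computed with $z_0 \sim \pi$. For a linear combination $x$ of the shocks and $\delta \in (0,1]$, put $h^x_\delta(z) := \sum_{j \geq 1} \delta^{j-1} \EE_z x_j$ and
\begin{equation}\label{eq:news}
\nN_\delta[x]_{t+1} := x_{t+1} + \delta h^x_\delta(z_{t+1}) - h^x_\delta(z_t) = \sum_{j \geq 0} \delta^j (\EE_{t+1} - \EE_t) x_{t+1+j}.
\end{equation}
This is the news about the discounted sum of $x$. It is a bounded martingale difference. Define
\begin{equation*}
A := \nN_\beta[\xi], \quad B := (1-\beta) \nN_\beta[\eta], \quad \ell := \nN_1[\xi + \theta], \quad S := \ell - \nN_\beta[\xi + \theta].
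\end{equation*}
Thus $A$ is news about returns, $B$ is news about permanent earnings, and $S$ is news about the incentive to postpone consumption. The number $\EE \ell^2$ is the long-run variance of $\xi + \theta$. Finally, let
\begin{equation*}
\Gamma(y) := B + (y-1) A + y S / \gamma, \qquad v(y) := \EE \, \Gamma(y)^2, \qquad q(y) := \EE \, \ell \, \Gamma(y).
\end{equation*}
The slope of $\Gamma$ is $X := A + S/\gamma$, and we put $\sigma^2 := \EE X^2$.

\begin{assumption}\label{a:nondeg}
We have $v(y) > 0$ for all $y \geq 1$. Either $\sigma > 0$ or $\xi \equiv \theta \equiv 0$.
\end{assumption}

\begin{example}
The first condition holds if $\eta$ has a nondegenerate additive {\sc iid} component independent of everything else. If $\xi$ has such a component, then $\sigma > 0$.
\end{example}

Assumptions \ref{a:shocks}--\ref{a:nondeg} are maintained throughout.

\section{Optimality Results}\label{s:opt}

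The usual impatience condition cannot be imposed here, since it can fail in equilibrium (see section \ref{ss:pers}). Let $C_0 := 2\gamma + 3$.

\begin{proposition}\label{p:policy}
For small $\epsilon$ and $0 < \beta R \leq 1 + C_0 \epsilon$, there is a unique optimal policy $c$. It is continuous in $(a,R)$ and homogeneous of degree one in $(a,w)$, and both $c$ and $k(a,z) := a - c(a,z)$ are increasing in $a$. If $|\beta R - 1| \leq C_0 \epsilon$, then at every state
\begin{equation*}
|c(a,z) - \bar c(a)| \leq C \epsilon \, \bar c(a), \qquad \text{where } \; \bar c(a) := (1-\beta) a + \beta w.
\end{equation*}
\end{proposition}

\citet{ll} show that saving increases with the interest rate when $\gamma \leq 1$. With small shocks this is true for every $\gamma$, even if the wage moves at the same time.

\begin{proposition}\label{p:mono}
Fix $N > 0$. For small $\epsilon$, let $(R,w)$ and $(\tilde R, \tilde w)$ be prices such that $\beta R$ and $\beta \tilde R$ are within $C_0 \epsilon$ of one, $\tilde R = (1+\delta) R$ with $\delta > 0$, and $|\tilde w - w| \leq N \delta w$. If two households facing these prices receive the same shocks and $\tilde k_0 \geq k_0$, then $\tilde k_t \geq k_t$ for all $t$.
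\end{proposition}

\section{Stochastic Stability}\label{s:stab}

\subsection{The limit law}

Let $\lambda$ be the spectral radius of the matrix
\begin{equation*}
\Pi(z,z') := P(z,z') \, \EE [ (1 + \epsilon \theta_1)(1 + \epsilon \xi_1) \mid z_1 = z' ].
\end{equation*}
We index the interest rate by the number $\kappa$ defined by
\begin{equation}\label{eq:kappa}
\beta R \lambda = 1 / (1 + \gamma \kappa \epsilon^2).
\end{equation}
The impatience condition of \citet{mst18, mst20} is $\kappa > 0$.

To see where \eqref{eq:law} comes from, note that to first order the innovation in $y = c/w$ is $\epsilon \Gamma(y)$. Expanding \eqref{eq:euler} then suggests that, over horizons of order $\epsilon^{-2}$, $y$ moves like a diffusion reflected at $1$ with generator
\begin{equation*}
\lL F := \frac{v}{2} F'' + b F', \qquad b(y) := -\kappa y + \frac{\gamma + 1}{2} \frac{v(y)}{y} - q(y).
\end{equation*}
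The three terms in $b$ reflect impatience, precaution, and the covariance of consumption with future returns and discount factors. The density $p_\kappa$ solves $(v p_\kappa / 2)' = b p_\kappa$, so it is stationary for this diffusion. This heuristic is not used in the proofs. The integral in \eqref{eq:law} is elementary, because $v$ is quadratic and $q$ is affine.

For $s > 0$, define
\begin{equation*}
\kappa_s := (\gamma + s) \sigma^2 / 2 - \EE \ell X
\qquad \text{and} \qquad
\zeta(\kappa) := 2 (\kappa + \EE \ell X) / \sigma^2 - \gamma.
\end{equation*}
If $\sigma > 0$, then $\kappa > \kappa_s$ if and only if $\zeta(\kappa) > s$. If $\sigma = 0$, then $\kappa_s = 0$ for all $s$, and we set $\zeta(\kappa) := \infty$ for $\kappa > 0$.

\begin{lemma}\label{l:mean}
For $\kappa > \kappa_1$, the density $p_\kappa$ is well defined, has tail exponent $\zeta(\kappa)$, and is stochastically decreasing in $\kappa$. Its mean $m(\kappa)$ is $C^1$ with $m' < 0$, and maps $(\kappa_1, \infty)$ onto $(1,\infty)$.
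\end{lemma}

\subsection{Stationary distributions}

\begin{theorem}\label{t:pe}
Let $I \subset (\kappa_1, \infty)$ be a compact interval. For small $\epsilon$, the following hold for all $\kappa \in I$.
\begin{enumerate}
\item The optimal state process has a unique stationary distribution. From every initial state, the time averages of its marginal laws converge weakly to this distribution.
\item Under it, $W(c_t/w, p_\kappa) \leq C \epsilon$ and $W(1 + r k_t / w, p_\kappa) \leq C \epsilon$.
\end{enumerate}
Moreover, fix $s > 0$. For small $\epsilon$ and all $\kappa \in I$, the stationary moment $\EE (k_t/w)^s$ is at most $C$ if $\kappa_s < \min I$, and is infinite if $\kappa_s > \max I$.
\end{theorem}

\section{General Equilibrium}\label{s:ge}

By lemma \ref{l:mean} there is a unique $\kappa^*$ such that
\begin{equation*}
m(\kappa^*) = 1/(1-\alpha).
\end{equation*}
Write $p^* := p_{\kappa^*}$ and $\zeta^* := \zeta(\kappa^*) \in (1,\infty]$. The main result is the following.

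\begin{theorem}\label{t:main}
There are $\epsilon_0 > 0$ and $C$ such that, for all $\epsilon \in (0, \epsilon_0)$,
\begin{enumerate}
\item the economy has exactly one stationary equilibrium,
\item equilibrium wealth and consumption satisfy
\begin{equation*}
W(1 + r k_t / w^*, \, p^*) \leq C \epsilon \qquad \text{and} \qquad W(c_t / w^*, \, p^*) \leq C \epsilon,
\end{equation*}
\item the equilibrium interest rate satisfies
\begin{equation*}
\beta R = 1 - \epsilon^2 \left( \gamma \kappa^* + \frac{\EE \ell^2 - \EE \xi^2 - \EE \theta^2}{2} \right) + O(\epsilon^3).
\end{equation*}
\end{enumerate}
As $\epsilon \to 0$, the tail exponent of equilibrium wealth converges to $\zeta^*$.
\end{theorem}

Small shocks therefore select one of the many wealth distributions of the deterministic economy. Technology affects the selected law $p^*$ only through $\alpha$. Multiplying $(\xi, \eta, \theta)$ by a constant multiplies $v$, $q$ and $\kappa^*$ by its square and leaves $p^*$ and $\zeta^*$ unchanged. The size of risk determines the interest rate, and its composition determines inequality.

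\section{Applications}\label{s:app}

The results below concern the limit $\epsilon \to 0$. By theorem \ref{t:main}, a strict ranking of $\zeta^*$ between two given economies also holds for their equilibrium tail exponents when $\epsilon$ is small.

\subsection{Earnings risk alone}

\begin{proposition}\label{p:aiy}
Let $\xi \equiv \theta \equiv 0$. Then
\begin{equation*}
p^*(y) \propto y^{\gamma + 1} e^{-\vartheta y^2}
\qquad \text{and} \qquad
\beta R = 1 - \gamma \vartheta \epsilon^2 \, \EE B^2 + O(\epsilon^3),
\end{equation*}
where $\vartheta > 0$ depends only on $\gamma$ and $\alpha$. As $\epsilon \to 0$, the Gini coefficient of wealth converges to a number below $1/2$, and the wealth share of the richest fraction $u$ converges to a number no larger than $u(1 - \log u)$.
\end{proposition}

For the top one percent the bound is less than $5.7$ percent, whatever the preferences, technology and earnings process. \citet{st19} show that in this model the wealth tail is no heavier than the income tail. Proposition \ref{p:aiy} bounds the whole Lorenz curve, and it is consistent with the low inequality reported by \citet{aiyagari} and in the benchmark economy of \citet{ks}.

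\subsection{Stochastic volatility and correlation with earnings}

Let $\theta \equiv 0$ and $\EE_t \xi_{t+1} = 0$, with $\xi$ nondegenerate. This allows stochastic volatility in returns and any earnings process. Then $\ell = A = X = \xi$ and $S = 0$. Let $\tau^2 := \EE B^2 / \EE \xi^2 > 0$ measure earnings risk relative to return risk, and let $\varrho$ be the correlation of $\xi$ and $B$. We assume $|\varrho| < 1$.

\begin{proposition}\label{p:vol}
In this setting the following hold.
\begin{enumerate}
\item The law $p^*$ depends on the shocks only through $\tau$ and $\varrho$.
\item If $\gamma \geq 1$ and $\varrho = 0$, then $\zeta^*$ is continuous and strictly increasing in $\tau$. It tends to $1$ as $\tau \to 0$ and to $\infty$ as $\tau \to \infty$.
\item If $\gamma \geq 2$, then $\zeta^*$ is strictly increasing in $\varrho$.
\end{enumerate}
\end{proposition}

By (1), introducing stochastic volatility with $\tau$ and $\varrho$ unchanged has no effect on the limit. Any effect of the kind found in the simulations of \citet{mst18} vanishes with $\epsilon$. Parts (2) and (3) are pure equilibrium effects, since $\zeta(\kappa)$ does not involve earnings. Earnings risk raises saving, which lowers the interest rate and slows accumulation at the top. By the same logic, insuring earnings fattens the tail, and Zipf's law $\zeta^* = 1$ emerges as earnings risk becomes negligible relative to return risk.

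\subsection{Persistence}\label{ss:pers}

\begin{proposition}\label{p:pers}
Fix $\beta$, $\gamma$ and $f$, and take a sequence of shock processes satisfying assumption \ref{a:shocks} with $\EE \ell^2 \to \infty$. Then assumption \ref{a:nondeg} eventually holds, $p^*$ converges in $W$ to the Pareto density $\alpha^{-1} y^{-1-1/\alpha}$, and
\begin{equation*}
\zeta^* \to \frac{1}{\alpha}, \qquad \frac{\kappa^*}{\EE \ell^2} \to \frac{1/\alpha - \gamma}{2 \gamma^2}.
\end{equation*}
\end{proposition}

In particular, $\kappa^*$ is eventually negative if $\gamma > 1/\alpha$, so equilibrium prices can violate the impatience condition.

\begin{example}
Let $\gamma \geq 1$ and $\theta \equiv 0$, with returns independent of earnings. Suppose $\xi_t$ keeps its value with probability $\rho$ and is otherwise redrawn from a fixed distribution with finite support. Then $\EE \ell^2 = \EE \xi^2 (1+\rho)/(1-\rho)$. Let $\tau$ be computed at $\rho = 0$. By proposition \ref{p:vol}, there is a unique $\bar \tau$, depending only on $\gamma$ and $\alpha$, at which {\sc iid} returns give $\zeta^* = 1/\alpha$. Moving from $\rho = 0$ to $\rho$ near one therefore fattens the tail if $\tau > \bar \tau$ and thins it if $\tau < \bar \tau$.
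\end{example}

\begin{example}
If discount factors are the only source of risk and $S \neq 0$, then $v \propto y^2$ and $q \propto y$. Hence $p^*$ is exactly Pareto with exponent $1/\alpha$, whatever the process $\{\theta_t\}$.
\end{example}

\section{Appendix A: Proof of Section \ref{s:opt} Results}

\begin{proof}[Proof of proposition \ref{p:policy}]
Homogeneity follows from CRRA utility, so let $w = 1$. Choose $s \in (0,1)$ with $s > 1 - \gamma$, and then $\bar \beta > \beta$ and $\bar R > 1/\beta$ with $\bar \beta \bar R^s < 1$. For small $\epsilon$ we have $\beta_t \leq \bar \beta$ and $R_t \leq \bar R$. The weight $(a + 2/(\bar R - 1))^s$ grows by a factor of at most $\bar R^s$ per period along any feasible path, and a multiple of it dominates $|u(a)|$ on $a \geq 1/2$. The Bellman operator is thus a contraction in the weighted supremum norm on continuous functions of $(a,z,R)$, and it preserves monotonicity and concavity in $a$. Standard arguments \citep{slp, boyd} give existence, uniqueness, continuity and monotonicity. They also show that the $n$-period policies $c_n$ converge pointwise to $c$, and that $c_{n+1}$ satisfies \eqref{eq:euler} with $c_n$ on the right.

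Now let $|\beta R - 1| \leq C_0 \epsilon$, so that $\beta_1 R_1 = 1 + O(\epsilon)$. Write any feasible consumption as $x \bar c(a)$, where $x \leq 1/(1-\beta)$. Wealth is then $\beta(a-1) + (1-x) \bar c(a)$, and so
\begin{equation}\label{eq:cbar}
\bar c(a_1) = \bar c(a) \left[ 1 + r(1-x) + O(\epsilon) \right].
\end{equation}
Let $\bar x := \sup c / \bar c$. By \eqref{eq:euler} and \eqref{eq:cbar}, the ratio $x = c/\bar c$ at any state satisfies $x \leq (1 + C\epsilon) \bar x \, [1 + r(1-x) + C \epsilon]$. Letting $x \to \bar x$ gives $\bar x \leq 1 + C \epsilon$.

For the lower bound, let $\delta := C_1 \epsilon$ with $C_1 \geq 1$. Then $c_1(a,z) = a \geq (1-\delta) \bar c(a)$. Suppose $c_n \geq (1-\delta) \bar c$, but $x := c_{n+1}/\bar c < 1 - \delta$ at some state. The constraint is slack there, so the Euler equality and \eqref{eq:cbar} give $x \geq (1 - C\epsilon)(1-\delta)(1 + r \delta - C \epsilon)$. For $C_1$ large and $\epsilon$ small, the right side is at least $1 - \delta$, a contradiction. Hence $c_n \geq (1-\delta) \bar c$ for all $n$, and the same is true of $c$.
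\end{proof}

For $w = 1$ and $|\beta R - 1| \leq C_0 \epsilon$, the proposition and the budget constraint imply
\begin{equation}\label{eq:crude}
\frac{c_t}{1 + r k_t} = 1 + O(\epsilon), \quad
\frac{c_{t+1}}{1 + r k_t} = 1 + O(\epsilon), \quad
\frac{k_{t+1} - k_t}{1 + r k_t} = O(\epsilon).
\end{equation}
The last two relations hold for an arbitrary $k_t \geq 0$.

\begin{proof}[Proof of proposition \ref{p:mono}]
Let $w = 1$ and note that $\delta = O(\epsilon)$. Since $k(a,z)$ increases in $a$, it suffices to show that $\tilde k_1 \geq k_1$ when $\tilde k_0 = k_0 = k$. Define
\begin{equation*}
J(k,z) := \left[ \EE_z \, \beta_1 R_1 \, c(R_1 k + Y_1, z_1)^{-\gamma} \right]^{-1/\gamma},
\end{equation*}
and define $\tilde J$ likewise. Both increase in $k$ and equal $(1 + rk)(1 + O(\epsilon))$. The Euler condition says $c_t \leq J(k_t, z_t)$, with equality if $k_t > 0$. Let $E(k) := \delta R k + \tilde w - 1$. By \eqref{eq:crude},
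\begin{equation}\label{eq:extra}
E(k) = O(\delta) c_1, \quad
\tilde a_1 - a_1 = E(k) + O(\epsilon \delta) c_1, \quad
E(k_1) = E(k) + O(\epsilon \delta) c_1.
\end{equation}
Let $\Sigma := \sup_{k,z} (\tilde J - J - E)/J$, which is finite.

If $\tilde k_1 \geq k_1$, then $\tilde c_1 - c_1 \leq \tilde a_1 - a_1$. If $\tilde k_1 < k_1$, then $c_1 = J(k_1, z_1)$ and $\tilde c_1 \leq \tilde J(\tilde k_1, z_1) \leq \tilde J(k_1, z_1)$, so that
\begin{equation}\label{eq:case}
\tilde c_1 - c_1 \leq E(k) + (\Sigma + C \epsilon \delta) c_1.
\end{equation}
In both cases $\tilde c_1 / c_1 \leq 1 + x$, where $x := E(k)/J(k,z) + \Sigma^+ + C \epsilon \delta \geq -1/2$. Therefore
\begin{equation*}
\tilde J(k,z)/J(k,z) \leq (1+\delta)^{-1/\gamma} (1 + x) \leq 1 + x - \delta/(4\gamma).
\end{equation*}
Taking the supremum gives $\Sigma \leq \Sigma^+ - \delta/(8\gamma)$ for small $\epsilon$, and hence $\Sigma \leq -\delta/(8\gamma)$. If $\tilde k_1 < k_1$, then $\tilde c_1 - c_1 > \tilde a_1 - a_1 \geq E(k) - C \epsilon \delta c_1$ by \eqref{eq:extra}. For small $\epsilon$ this contradicts \eqref{eq:case}.
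\end{proof}

\section{Appendix B: Proof of Section \ref{s:stab} Results}

\begin{proof}[Proof of lemma \ref{l:mean}]
We have
\begin{equation}\label{eq:asym}
v(y)/y^2 = \sigma^2 + O(1/y), \qquad q(y)/y = \EE \ell X + O(1/y).
\end{equation}
If $\sigma > 0$, then $y (\log p_\kappa)' = -1 - \zeta(\kappa) + O(1/y)$. So $p_\kappa$ lies between two constant multiples of $y^{-1-\zeta(\kappa)}$, locally uniformly in $\kappa$. If $\sigma = 0$, then $v$ is constant and $p_\kappa \propto y^{\gamma+1} e^{-\kappa y^2/v}$. In both cases $\kappa$ enters through the factor $e^{-\kappa \Phi(y)}$, where $\Phi(y) := \int_1^y 2x/v(x) \diff x$ is strictly increasing. This gives the stochastic ordering, the formula $m' = -\mathrm{Cov}(y, \Phi(y)) < 0$, and $m \to 1$ as $\kappa \to \infty$.

Let $\kappa \downarrow \kappa_1$. If $\sigma > 0$, the unnormalized mass stays bounded while the first moment diverges. If $\sigma = 0$, the probability of every bounded set tends to zero. Either way $m \to \infty$.
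\end{proof}

For the rest of this appendix, $w = 1$, $\kappa \in I$ and $\epsilon$ is small. Constants are uniform in $\kappa \in I$.

\subsection{Expansion of consumption growth}

Let $h := h_1^{\xi + \theta}$, and let $\varphi$ be the Perron eigenvector of $\Pi$ with $\pi \varphi = 1$. Since $1$ is a simple eigenvalue of $P$, both $\lambda$ and $\varphi$ are analytic in $\epsilon$. Matching first order terms gives $\lambda = 1 + O(\epsilon^2)$ and $\varphi = 1 + \epsilon h + O(\epsilon^2)$. Moreover $\lambda = \EE (1 + \epsilon \theta_1)(1 + \epsilon \xi_1) \varphi(z_1)$, and $\EE \ell^2 = \EE (\xi_1 + \theta_1)^2 + 2 \EE (\xi_1 + \theta_1) h(z_1)$. Hence
\begin{equation}\label{eq:lambda}
\lambda = 1 + \epsilon^2 (\EE \ell^2 - \EE \xi^2 - \EE \theta^2)/2 + O(\epsilon^3).
\end{equation}
In particular $R = 1/\beta + O(\epsilon^2)$, and \eqref{eq:crude} applies. Define
\begin{equation*}
y_t := c_t \varphi(z_t)^{1/\gamma}, \quad
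D_{t+1} := \frac{y_{t+1} - y_t}{\epsilon y_t}, \quad
L_{t+1} := \frac{(1 + \epsilon \theta_{t+1})(1 + \epsilon \xi_{t+1}) \varphi(z_{t+1})}{\lambda \varphi(z_t)}.
\end{equation*}
By \eqref{eq:crude}, $D_{t+1} = O(1)$, $y_t \geq 1 - C\epsilon$, and $y_t = 1 + O(\epsilon)$ when $k_t = 0$. Also $\EE_t L_{t+1} = 1$ and $L_{t+1} = 1 + \epsilon \ell_{t+1} + O(\epsilon^2)$. By \eqref{eq:euler} and \eqref{eq:kappa}, the multiplier
\begin{equation*}
\Lambda_t := \gamma^{-1} \left[ 1 + \gamma \kappa \epsilon^2 - \EE_t L_{t+1} (1 + \epsilon D_{t+1})^{-\gamma} \right]
\end{equation*}
is nonnegative and bounded, and it vanishes unless $k_t = 0$. Taylor's formula gives
\begin{equation}\label{eq:drift}
\epsilon \EE_t D_{t+1} = \Lambda_t + \epsilon^2 \EE_t \left[ -\kappa + \tfrac{\gamma+1}{2} D_{t+1}^2 - \ell_{t+1} D_{t+1} \right] + O(\epsilon^3).
\end{equation}
Let $\hat D_{t+1} := \Gamma_{t+1}(y_t)/y_t$. It is bounded and $\EE_t \hat D_{t+1} = 0$.

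\begin{lemma}\label{l:pih}
$\EE_t |D_{t+1} - \hat D_{t+1}| \leq C \epsilon + (C/\epsilon) \sum_{j \geq 0} \beta^j \EE_t \Lambda_{t+j}$.
\end{lemma}

\begin{proof}
Let $n_t := (c_t - 1 - r k_t)/(\epsilon y_t)$, which is bounded by \eqref{eq:crude}. Using $R = 1 + r + O(\epsilon^2)$, the budget constraint can be written as
\begin{equation*}
\beta \epsilon y_{t+1} n_{t+1} - \epsilon y_t n_t = c_{t+1} - c_t - \epsilon \left[ r k_t \xi_{t+1} + (1-\beta) \eta_{t+1} \right] + O(\epsilon^2 y_t).
\end{equation*}
Now $r k_t / y_t = 1 - 1/y_t + O(\epsilon)$. Since $h(z_{t+1}) - h(z_t) = \ell_{t+1} - \xi_{t+1} - \theta_{t+1}$, we also have
\begin{equation*}
(c_{t+1} - c_t)/(\epsilon y_t) = D_{t+1} - (\ell_{t+1} - \xi_{t+1} - \theta_{t+1})/\gamma + O(\epsilon).
\end{equation*}
Dividing the budget constraint by $\epsilon y_t$ therefore gives
\begin{equation*}
D_{t+1} = \beta n_{t+1} - n_t + \frac{\ell_{t+1} - \xi_{t+1} - \theta_{t+1}}{\gamma} + \Big(1 - \frac{1}{y_t}\Big) \xi_{t+1} + \frac{1-\beta}{y_t} \eta_{t+1} + O(\epsilon).
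\end{equation*}
Substitute \eqref{eq:news} with $\delta = \beta$ for each shock, and use $1/y_{t+1} - 1/y_t = O(\epsilon)$. The result is
\begin{equation}\label{eq:U}
D_{t+1} - \hat D_{t+1} = \beta U_{t+1} - U_t + O(\epsilon),
\end{equation}
where $U_t$ is the bounded process
\begin{equation*}
U_t := n_t + h_\beta^{\xi+\theta}(z_t)/\gamma - (1 - 1/y_t) h_\beta^\xi(z_t) - (1-\beta) h_\beta^\eta(z_t)/y_t.
\end{equation*}
By \eqref{eq:drift}, $|\EE_t D_{t+1}| \leq C \epsilon + \Lambda_t/\epsilon$. Take conditional expectations in \eqref{eq:U} and solve forward to get $|U_t| \leq C \epsilon + \epsilon^{-1} \sum_j \beta^j \EE_t \Lambda_{t+j}$. Inserting this bound at dates $t$ and $t+1$ into \eqref{eq:U} proves the claim.
\end{proof}

Fix $y_0 \in [1/2, 1)$ with $v > 0$ on $[y_0, \infty)$. For small $\epsilon$, $y_t \geq y_0$ always. A \emph{weight of order $s$} is a positive $C^1$ function $\omega$ on $[y_0,\infty)$ with $\omega(1) = 1$ and $|y \omega'| \leq s \omega$. Let $\Lambda_t^* := \sum_{j \geq 0} \beta^{j/2} \EE_t \Lambda_{t+j}$.

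\begin{lemma}\label{l:gen}
Let $\omega$ be a weight of order $s$. Let $F$ be $C^2$ with $F''$ locally Lipschitz and $|y^j F^{(j)}| \leq N \omega$ almost everywhere for $j = 1,2,3$. There is a function $\chi$ with $|\chi(y,z)| \leq C \omega(y)$ such that $F_t := F(y_t) + \epsilon^2 \chi(y_t, z_t)$ satisfies
\begin{equation}\label{eq:gen}
\left| \EE_t F_{t+1} - F_t - \epsilon^2 \lL F(y_t) - F'(1) \Lambda_t \right| \leq C \epsilon^3 \omega(y_t) + C \epsilon \Lambda_t^*.
\end{equation}
The constant and the range of $\epsilon$ depend on $F$ and $\omega$ only through $s$ and $N$.
\end{lemma}

\begin{proof}
Write $y = y_t$ and $D = D_{t+1}$. By Taylor's formula and \eqref{eq:drift},
\begin{align*}
\EE_t F(y_{t+1}) - F(y) = {} & y F'(y) \Lambda_t + O(\epsilon^3 \omega(y)) \\
& + \epsilon^2 \EE_t \left[ y F'(y) \left( -\kappa + \tfrac{\gamma+1}{2} D^2 - \ell_{t+1} D \right) + \tfrac12 y^2 F''(y) D^2 \right].
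\end{align*}
The first term is $F'(1) \Lambda_t + O(\epsilon \Lambda_t)$, because $y = 1 + O(\epsilon)$ when $\Lambda_t > 0$. Let $H(y, z_t)$ be the last conditional expectation with $\hat D_{t+1}$ in place of $D$. By lemma \ref{l:pih}, this replacement costs at most
\begin{equation*}
C \epsilon^3 \omega(y) + C \epsilon \, \omega(y) \sum_{j \geq 0} \beta^j \EE_t \Lambda_{t+j}.
\end{equation*}
If $\Lambda_{t+j} > 0$, then $|\log y_t| \leq C \epsilon (j+1)$, so $\omega(y_t) \leq C \beta^{-j/2}$ for small $\epsilon$. The second part of the cost is thus at most $C \epsilon \Lambda_t^*$.

By the definitions of $v$ and $q$, $\sum_z \pi(z) H(y,z) = \lL F(y)$. Also $|H| + |y \partial_y H| \leq C \omega$. Let $\chi(y, \cdot) := \sum_{j \geq 0} P^j [H(y,\cdot) - \lL F(y)]$. The series converges geometrically, so $|\chi| + |y \partial_y \chi| \leq C \omega$, and $\chi - P\chi = H - \lL F$. Hence
\begin{equation*}
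\EE_t \chi(y_{t+1}, z_{t+1}) - \chi(y, z_t) = \lL F(y) - H(y, z_t) + O(\epsilon \omega(y)).
\end{equation*}
Multiplying by $\epsilon^2$ and adding gives \eqref{eq:gen}.
\end{proof}

\subsection{Proof of theorem \ref{t:pe}}

\textbf{Step 1: The multiplier is small.} Fix an initial state and write $\bar \EE_T x := T^{-1} \sum_{t < T} \EE x_t$. Since $\Lambda_t$ is bounded, $\bar \EE_T \Lambda^* \leq C \bar \EE_T \Lambda + O(1/T)$. Apply lemma \ref{l:gen} with $F = -1/y$ and $\omega \equiv 1$. Here $F_t$ and $\lL F$ are bounded and $F'(1) = 1$. Averaging \eqref{eq:gen} over $t < T$ and absorbing the term $C \epsilon \bar \EE_T \Lambda$ gives
\begin{equation}\label{eq:mult}
\limsup_{T \to \infty} \bar \EE_T \Lambda \leq C \epsilon^2.
\end{equation}
The same argument gives $\EE \Lambda_t \leq C \epsilon^2$ under any stationary distribution.

\textbf{Step 2: Existence and moments.} Let $\kappa_s < \min I$. For $M > 1$, put
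\begin{equation*}
\omega_M(y) := \left( \frac{(M+1) y}{M + y} \right)^s, \qquad F(y) := \int_{y_0}^y \frac{\omega_M(x)}{x} \diff x.
\end{equation*}
Lemma \ref{l:gen} applies uniformly in $M$. With $s_M(y) := sM/(M+y) \leq s$, \eqref{eq:asym} gives
\begin{equation}\label{eq:lyap}
\lL F = \omega_M \left[ -\kappa + (\gamma + s_M) \frac{v}{2 y^2} - \frac{q}{y} \right]
\leq \omega_M \left[ \kappa_s - \kappa + \frac{C}{y} \right] \leq -\delta \omega_M + C,
\end{equation}
where $\delta := (\min I - \kappa_s)/2$. For fixed $M$, the process $F_t$ is bounded below. Averaging \eqref{eq:gen} and using \eqref{eq:mult}, we get $(\delta - C \epsilon) \limsup_T \bar \EE_T \omega_M(y) \leq C$, with $C$ independent of $M$ and of the initial state.

Since $\omega_M(M) \to \infty$ and $a_t \leq C y_t$, the time averages of the marginal laws are tight. The process is Feller by proposition \ref{p:policy}, so every limit point is stationary. This applies with $s = 1$, and so a stationary distribution exists. Next, integrate the bound over any stationary distribution, which is permitted because $\omega_M$ is bounded, and let $M \to \infty$. This gives $\EE y_t^s \leq C$, and hence $\EE k_t^s \leq C$.

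For the remaining steps, take any stationary distribution. If $s > 0$, $\EE y_t^s < \infty$, and $F$ is as in lemma \ref{l:gen} with $\omega = y^s$, then $F_t$ is integrable. Taking expectations in \eqref{eq:gen} and using step 1,
\begin{equation}\label{eq:stat}
\left| \EE \lL F(y_t) + F'(1) \epsilon^{-2} \EE \Lambda_t \right| \leq C \epsilon \, \EE y_t^s.
\end{equation}

\textbf{Step 3: Distance to $p_\kappa$.} Let $g$ be $1$-Lipschitz, let $\bar g := \int_1^\infty g p_\kappa$, and extend $p_\kappa$ to $[y_0, 1)$ by formula \eqref{eq:law}. Define $F$ by $F(1) = 0$ and
\begin{equation*}
F'(y) := - \frac{2}{v(y) p_\kappa(y)} \int_y^\infty (g - \bar g) p_\kappa \diff x.
\end{equation*}
Then $F'(1) = 0$. Since $(v p_\kappa/2)' = b p_\kappa$, we have $\lL F = g - \bar g$, and so
\begin{equation*}
\tfrac{v}{2} F'' = g - \bar g - b F', \qquad \tfrac{v}{2} F''' = g' - \left( \tfrac{v'}{2} + b \right) F'' - b' F'.
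\end{equation*}
Here $g - \bar g$, $b$ and $v'$ are $O(y)$, and $b'$ is $O(1)$.

If $\sigma > 0$, then $v$ is of exact order $y^2$ and $p_\kappa$ is of exact order $y^{-1-\zeta}$, with $\zeta > 1$ uniformly on $I$. Thus $F' = O(1)$, $F'' = O(1/y)$ and $F''' = O(1/y^2)$, and \eqref{eq:stat} applies with $s = 1$. If $\sigma = 0$, then $v$ is constant and $\int_y^\infty x p_\kappa \leq C p_\kappa(y)$. Thus $F' = O(1)$, $F'' = O(y)$ and $F''' = O(y^2)$, and \eqref{eq:stat} applies with $s = 5$. In both cases $\EE y_t^s \leq C$ by step 2, so $|\EE g(y_t) - \bar g| \leq C \epsilon$. Hence $W(y_t, p_\kappa) \leq C \epsilon$. Claim (2) follows, because $c_t$ and $1 + r k_t$ differ from $y_t$ by $O(\epsilon y_t)$.

\textbf{Step 4: Uniqueness.} For $F = -1/y$, the function $\lL F$ is Lipschitz, and integration by parts gives $\int_1^\infty p_\kappa \lL F = -v(1) p_\kappa(1)/2$. By \eqref{eq:stat} and step 3,
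\begin{equation*}
\epsilon^{-2} \EE \Lambda_t = v(1) p_\kappa(1)/2 + O(\epsilon) > 0.
\end{equation*}
So $\PP\{k_t = 0\} > 0$ under every stationary distribution.

Take two ergodic stationary distributions. Both have $z$-marginal $\pi$, so we can run the two stationary processes with the same $z_0$ and the same shocks. Their initial order in $a$ is preserved, and each visits $\{k = 0\}$ infinitely often. When the higher one does, both have zero wealth, and they coincide from the next period on. Hence the two distributions are equal. By ergodic decomposition the stationary distribution is unique. Together with step 2, this proves claim (1).

\textbf{Step 5: Infinite moments.} Let $\kappa_s > \max I$, and suppose $\EE y_t^s < \infty$. For $F = y^s/s$, the calculation in \eqref{eq:lyap} gives $\lL F \geq \delta y^s - C$ with $\delta := (\kappa_s - \max I)/2$. Since $F'(1) \EE \Lambda_t \geq 0$, \eqref{eq:stat} yields $\EE y_t^s \leq C$ for small $\epsilon$. On the other hand, step 3 and lemma \ref{l:mean} give, for each $M$ and some constant $C_M$,
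\begin{equation*}
\EE y_t^s \geq \int_1^\infty \min\{y, M\}^s \, p_{\max I}(y) \diff y - C_M \epsilon.
\end{equation*}
The integral tends to infinity with $M$, since $\zeta(\max I) < s$. Choosing $M$ large and then $\epsilon$ small gives a contradiction. So $\EE y_t^s = \infty$, and hence $\EE k_t^s = \infty$. \qed

\section{Appendix C: Proof of Section \ref{s:ge} Results}

\begin{proof}[Proof of theorem \ref{t:main}]
\textbf{Step 1: Existence.} Let $I \subset (\kappa_1, \infty)$ be a compact interval with $\kappa^*$ in its interior. For $\kappa \in I$, define $R$ by \eqref{eq:kappa}, and let $K$ and $w$ be the capital stock and wage at which $f'(K) = R$. Since $R = 1/\beta + O(\epsilon^2)$, we have $w = w^* + O(\epsilon^2)$ and $rK/w = \alpha/(1-\alpha) + O(\epsilon^2)$. By theorem \ref{t:pe},
\begin{equation}\label{eq:excess}
\frac{r}{w} \left[ \EE (1 + \epsilon \xi_{t+1}) k_t - K \right] = m(\kappa) - m(\kappa^*) + O(\epsilon).
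\end{equation}
For fixed $\epsilon$, the left side is continuous in $\kappa$. Indeed, the stationary distributions have a uniformly bounded moment of some order $s > 1$, and the policy is jointly continuous in $(a,R)$. Along a convergent sequence of values of $\kappa$, every weak limit of stationary distributions is therefore stationary. Uniqueness identifies the limit, and uniform integrability gives convergence of the means.

Since $m'(\kappa^*) < 0$, the intermediate value theorem gives a zero $\kappa_\epsilon = \kappa^* + O(\epsilon)$ of \eqref{eq:excess}. This is an equilibrium, whose capital stock and interest rate we denote by $K$ and $R$.

\textbf{Step 2: Asymptotics.} The densities $p_\kappa$ are stochastically ordered, so the distance between $p_{\kappa_\epsilon}$ and $p^*$ is $|m(\kappa_\epsilon) - m(\kappa^*)| = O(\epsilon)$. Claim (2) now follows from theorem \ref{t:pe}, and claim (3) from \eqref{eq:kappa} and \eqref{eq:lambda}. For any $s \neq \zeta^*$, apply the last part of theorem \ref{t:pe} on a small interval around $\kappa^*$. It shows that, for small $\epsilon$, $\EE k_t^s$ is finite if $s < \zeta^*$ and infinite if $s > \zeta^*$. So the tail exponent converges to $\zeta^*$.

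\textbf{Step 3: Every equilibrium has $|\beta \tilde R - 1| \leq C_0 \epsilon$.} Take any equilibrium, with capital $\tilde K$ and interest rate $\tilde R$. Measure quantities in units of its wage, and let $\mu_t := c_t^{-\gamma}$.

Suppose $\rho := \beta \tilde R (1-\epsilon)^2 > 1$. By \eqref{eq:euler}, $\EE_0 \mu_t \leq \rho^{-t} \mu_0$, so $\mu_t \to 0$ in probability. This contradicts stationarity.

Suppose instead that $\rho := \beta \tilde R (1+\epsilon)^2 < [(1-\epsilon)/(1+\epsilon)]^\gamma$. By proposition \ref{p:policy}, the supremum $\bar \mu$ of $c^{-\gamma}$ over states is finite. By \eqref{eq:euler}, $\bar \mu \leq \max\{ (1-\epsilon)^{-\gamma}, \rho \bar \mu \}$, so $\bar \mu \leq (1-\epsilon)^{-\gamma}$. If $k_1 > 0$, then $\mu_1 \leq \rho \bar \mu < (1+\epsilon)^{-\gamma}$. In that case $a_1 > 1 + \epsilon$, which requires $k_0 > 0$. By stationarity, the events $\{k_0 > 0\}$ and $\{k_1 > 0\}$ then agree almost surely. Hence
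\begin{equation*}
\EE [\mu_0 ; k_0 > 0] \leq \rho \, \EE [\mu_1 ; k_1 > 0] = \rho \, \EE [\mu_0 ; k_0 > 0].
\end{equation*}
So wealth is zero almost surely, contradicting \eqref{eq:clear}.

Therefore $(1-\epsilon)^\gamma (1+\epsilon)^{-\gamma-2} \leq \beta \tilde R \leq (1-\epsilon)^{-2}$, which gives the claim for small $\epsilon$.

\textbf{Step 4: Uniqueness.} By step 3, $\tilde K$ is near $K^*$. Along the factor price frontier $\mathrm d w / \mathrm d R = -K$, so proposition \ref{p:mono} applies to the two equilibrium price pairs.

Suppose $\tilde R > R$. Start two households from the same $(k_0, z_0)$, drawn from the equilibrium at $\tilde R$, and give them the same shocks. Let one face each price pair. Then $\tilde k_t \geq k_t$ for all $t$, and so for every $M$ and $T$,
\begin{equation*}
\EE \min\{ (1 + \epsilon \xi_1) \tilde k_0, M \} \geq \frac{1}{T} \sum_{t < T} \EE \min\{ (1 + \epsilon \xi_{t+1}) k_t, M \}.
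\end{equation*}
Let $T \to \infty$ using theorem \ref{t:pe}(1), and then let $M \to \infty$. This gives $\tilde K \geq K$, which is impossible because $f'$ is strictly decreasing. If $\tilde R < R$, the same construction reverses every inequality and gives $\tilde K \leq K$, which is again impossible. So $\tilde R = R$, and the policy and distribution coincide by proposition \ref{p:policy} and theorem \ref{t:pe}.
\end{proof}

\section{Appendix D: Proof of Section \ref{s:app} Results}

Throughout, $x := y - 1$, which is proportional to limiting wealth.

\begin{proof}[Proof of proposition \ref{p:aiy}]
Here $v = \EE B^2$ and $q = 0$. The formulas hold with $\vartheta = \kappa^*/\EE B^2$, which is determined by the condition on the mean.

The density of $x$ is strictly log-concave. Its difference from the exponential density with the same mean therefore changes sign at most twice. Equality of masses and means forces the sign pattern $-,+,-$. Subtracting from a convex function its chord through the two crossing points shows that every convex function has a weakly smaller mean under $x$ than under the exponential law.

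The wealth of the richest fraction $u$ is $\min_t \{ ut + \EE (x-t)^+ \}$. Its share is thus at most the exponential value $u(1 - \log u)$. The two Lorenz curves are ordered and distinct, so the Gini coefficient is below the exponential value $1/2$. Finally, the minimum above is $1$-Lipschitz in $W$, so the equilibrium Lorenz curves converge uniformly by theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:vol}]
Rescale so that $\EE \xi^2 = 1$. Then $v = x^2 + 2 \varrho \tau x + \tau^2$ and $q = v'/2$. With $p := p_\kappa$,
\begin{equation}\label{eq:logp}
(\log p)' = \frac{\gamma + 1}{y} - \frac{2 \kappa y + 2 v'}{v}, \qquad \zeta(\kappa) = 2 \kappa + 2 - \gamma, \qquad \kappa_1 = \frac{\gamma - 1}{2}.
\end{equation}
This proves (1). Since $m' < 0$, a parameter change that raises $m(\kappa)$ for every $\kappa > \kappa_1$ raises $\kappa^*$ and $\zeta^*$.

For (2), fix $\kappa > \kappa_1 \geq 0$. With $\varrho = 0$, $(\log p)'$ is strictly increasing in $\tau$, and hence so is $m(\kappa)$. Joint continuity of $m$ in $(\kappa, \tau)$ gives continuity of $\zeta^*$. As $\tau \to \infty$, $p$ becomes proportional to $y^{\gamma+1}$ on bounded sets, so $m(\kappa) \to \infty$. For $\tau \to 0$, note that $p$ is $y^{\gamma+1} (x^2 + \tau^2)^{-2-\kappa}$ times a decreasing function. Dropping that function raises the mean. What remains has mass at least $\tau^{-3-2\kappa}/C$ and first moment in $x$ at most $C \tau^{-2-2\kappa}$, so $m(\kappa) \to 1$. Since $\kappa$ was arbitrary, $\kappa^*$ tends to $\infty$ in the first case and to $\kappa_1$ in the second.

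For (3), fix $\kappa > \kappa_1$, let $\bar x$ be the mean of $x$, and define
\begin{equation*}
T(x) := \int_x^\infty (t - \bar x) \, p(1+t) \diff t, \qquad G(x) := \frac{x v p}{y^{\gamma+1}}, \qquad H(x) := \frac{x^2 p}{y^{\gamma+1}}.
\end{equation*}
All three are positive on $(0,\infty)$ and vanish at both ends. From \eqref{eq:logp},
\begin{equation*}
\partial_\varrho (\log p)' = 4 \tau (\kappa x y + x v' - v)/v^2 = -2 \tau H'/G.
\end{equation*}
Integrating by parts twice, and noting that $HT/G = xT/v$ vanishes at both ends,
\begin{equation*}
\partial_\varrho m = \mathrm{Cov}(x, \partial_\varrho \log p) = \int_0^\infty T \, \partial_\varrho (\log p)' \diff x = 2 \tau \int_0^\infty H \, (T/G)' \diff x.
\end{equation*}
It remains to show that $T/G$ is strictly increasing. By \eqref{eq:logp},
\begin{equation*}
G' = - \frac{(2\kappa+1) x^2 + 2 \kappa x - \tau^2}{y^{\gamma+1}} \, p = -(x - x_1) \, n(x) \, p, \qquad n(x) := \frac{(2\kappa+1)(x + x_2)}{y^{\gamma+1}},
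\end{equation*}
where $x_1 > 0$ and $x_2 = x_1 + 2\kappa/(2\kappa+1)$. Since $\gamma \geq 2$, we have $x_2 > 1 - 1/\gamma > 1/(\gamma+1)$, so $n$ is strictly decreasing. Then $\int G' = 0$ implies $0 = \EE (x - x_1) n(x) < n(x_1)(\bar x - x_1)$, that is, $x_1 < \bar x$.

It follows that $T'/G' = (x - \bar x)/[(x - x_1) n(x)]$ is strictly increasing on $(0, x_1)$ and on $(\bar x, \infty)$. As $T$ and $G$ vanish at $0$ and $\infty$, the monotone form of l'H\^opital's rule shows that $T/G$ is strictly increasing on both intervals. On $[x_1, \bar x]$, $T$ increases and $G$ decreases. This proves (3).
\end{proof}

\begin{proof}[Proof of proposition \ref{p:pers}]
The variables $A$, $B$ and $\nN_\beta[\xi + \theta]$ are bounded by a constant that depends only on $\beta$. So $\Gamma(y) = y \ell/\gamma + O(y)$ and $X = \ell/\gamma + O(1)$. Let $s^2 := \EE \ell^2/\gamma^2 \to \infty$. Uniformly in $y \geq 1$,
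\begin{equation*}
\frac{v(y)}{s^2 y^2} \to 1, \qquad \frac{v'(y)}{s^2 y} \to 2, \qquad \frac{q(y)}{s^2 y} \to \gamma.
\end{equation*}
Also $\sigma^2/s^2 \to 1$ and $\EE \ell X / s^2 \to \gamma$. In particular, assumption \ref{a:nondeg} eventually holds.

Put $\kappa = s^2 (\zeta - \gamma)/2$, with $\zeta$ in a compact subset of $(1,\infty)$. Then $\zeta(\kappa) \to \zeta$ and $y (\log p_\kappa)' \to -1 - \zeta$, uniformly in $y$ and $\zeta$. Hence $p_\kappa$ lies stochastically between the Pareto laws on $[1,\infty)$ with exponents $\zeta \pm o(1)$. It converges in $W$ to the one with exponent $\zeta$, whose mean is $\zeta/(\zeta - 1)$. This mean is strictly decreasing in $\zeta$ and equals $1/(1-\alpha)$ at $\zeta = 1/\alpha$. Since $m$ is decreasing, $\gamma + 2\kappa^*/s^2 \to 1/\alpha$, and all the claims follow.
\end{proof}

\end{document}
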